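\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\plie}{{\mathfrak p}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\discsym}{\operatorname{disc-sym}}

\title[The sharp bound on the discrete degree of symmetry]
{A short proof of the sharp bound on the discrete degree of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundet i Riera proved that if $(\ZZ/r)^m$ acts effectively on a closed connected topological $n$-manifold for infinitely many $r$, then $m\leq 3n/2$, and he asked whether in fact $m\leq n$. We give a short proof that $m\leq n$. The only results on transformation groups that we use are Newman's theorem and the Smith--Floyd inequality. We also shorten the proof of his theorem on rationally hypertoral manifolds with $m=n$.
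\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed topological manifold. Its {\it discrete degree of symmetry} $\discsym(X)$, introduced by Mundet i Riera in \cite{Mu}, is the supremum of the integers $m\geq 0$ such that $(\ZZ/r)^m$ acts continuously and effectively on $X$ for infinitely many $r$. He proved that $\discsym(X)\leq 3n/2$ when $X$ is connected of dimension $n$ \cite[Theorem 1.2]{Mu}. He also asked whether $3n/2$ can be lowered to $n$, the value attained by the torus $T^n$, and whether the torus is the only manifold attaining it \cite[Question 1.1]{Mu}.

\subsection{The sharp bound}
Our purpose is to give a simpler proof of \cite[Theorem 1.2]{Mu}. The argument yields the optimal constant, so it also answers the first half of the question.

\begin{theorem}
\label{thm:main}
Every closed connected $n$-manifold $X$ satisfies $\discsym(X)\leq n$.
\end{theorem}

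We deduce it from the following statement about a single action.

\begin{theorem}
\label{thm:single}
Let $X$ be a closed, connected and orientable $n$-manifold, let $q$ be a power of a prime $p$, and let $b=\dim H^*(X;\FF_p)$. Suppose that $(\ZZ/q)^m$ acts effectively on $X$ and that $q>m2^mb$. Then $m\leq n$, and if $m=n$ the action is free.
\end{theorem}

The inequality $\discsym(X)\leq n$ was known for several classes of manifolds. These include rationally hypertoral manifolds \cite{Mu}, homology spheres and manifolds with nonzero Euler characteristic \cite{MuJordan}, manifolds of dimension at most three \cite{MuSurvey}, and weakly Lefschetz cohomologically symplectic manifolds \cite{MuWLS}. For arbitrary $X$ we know of no earlier improvement of the bound $3n/2$, nor of any proof of it other than the original one.

That proof \cite[\S 3]{Mu} has one argument for big primes and another for big powers of a fixed prime. It relies on the theorem of Carlsson and Baumgartner on free actions \cite[Theorem 1.4.14]{AP}, on the bounds in \cite{CMPS} for the number of stabilizers and for the Betti numbers of the free locus, on the embedding of stabilizers in $\GL(n,\RR)$ from \cite{MuJordan}, on Minkowski's lemma, and on a count of subspaces of $\FF_p^m$.

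Our proof of Theorem \ref{thm:main} needs none of these, and it treats all prime powers at once. Let $G=(\ZZ/q)^m$ and let $U\subseteq X$ be the set of points with trivial stabilizer. There are two steps.
\begin{enumerate}
\item For each $g\in G$, a bounded power of $g-1$ annihilates $H_*(U;\FF_p)$. The exponent needed for a disjoint union of invariant sets is the maximum of the exponents of the pieces, whereas Betti numbers add up. This is why we never have to count stabilizers.
\item If $q$ is big compared with this exponent, then an explicit product of $m$ classes of degree one, with local coefficients, is nonzero on the $n$-manifold $U/G$.
\end{enumerate}

The idea of passing to $U$ and exploiting the unipotence of the action on its homology is taken from the fixed prime case in \cite[\S 3]{Mu}. Measuring the homology of a free action by nilpotency exponents goes back to Carlsson \cite{Carlsson}. Lemma \ref{lemma:ghost} below is a case of the well known ghost lemma (see Kelly \cite{Kelly}). Products of twisted classes of degree one are a classical tool in Lusternik--Schnirelmann theory \cite{Berstein,Schwarz}, and step (2) is similar in spirit to Hochster's approach to the new intersection theorem \cite{Hochster}.

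\subsection{Rationally hypertoral manifolds}
A closed, connected and oriented $n$-manifold is {\it rationally hypertoral} if it maps to $T^n$ with nonzero degree. Theorem \ref{thm:main} contains part (1) of \cite[Theorem 1.3]{Mu}, which is the bound $\discsym\leq n$ for these manifolds. The last assertion of Theorem \ref{thm:single} leads to a short proof of part (2), which reads as follows.

\begin{theorem}[Mundet i Riera]
\label{thm:hypertoral}
If a rationally hypertoral $n$-manifold $X$ satisfies $\discsym(X)=n$, then its universal abelian cover is acyclic, and the rings $H^*(X;\ZZ)$ and $H^*(T^n;\ZZ)$ are isomorphic.
\end{theorem}

Here we keep the strategy of \cite{Mu}: roots of deck transformations force a finiteness property of an abelian cover, and a spectral sequence then gives acyclicity. Since we know that the actions are free, the roots come directly from covering space theory. The commutative algebra in \cite[\S 6]{Mu} is replaced by taking a determinant; Qin, Su and Wang use a related argument on valuations of eigenvalues in \cite[\S 2]{QSW}. We do not settle the second half of \cite[Question 1.1]{Mu}.

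\subsection{Contents}
Section \ref{s:free} carries out step (2). Section \ref{s:main} carries out step (1) and proves Theorems \ref{thm:main} and \ref{thm:single}. Section \ref{s:hypertoral}, which is not needed for those results, proves Theorem \ref{thm:hypertoral}.

\subsection{Notation}
Manifolds are topological and have no boundary, and actions are continuous. Groups acting on spaces are written multiplicatively. We denote by $H_*$ and $H^*$ singular homology and cohomology, and by $H_c^*$ \v{C}ech cohomology with compact supports. In Sections \ref{s:free} and \ref{s:main}, $q$ is a power of a prime $p$ and
$$G=(\ZZ/q)^m=\langle g_1\rangle\times\dots\times\langle g_m\rangle.$$
There, a $G$-module is an $\FF_p[G]$-module, tensor products are over $\FF_p$ with the diagonal action, and omitted coefficients are $\FF_p$.

\section{Free actions and cup products}
\label{s:free}

In this section $G$ acts freely on a nonempty manifold $U$, and $B=U/G$. The singular chain complex $C_*$ of $U$ consists of free modules over the commutative ring $R=\FF_p[G]$. A $G$-module $M$ defines a local system on $B$, and $H^*(B;M)$ is the cohomology of $\Hom_R(C_*,M)$. The ring $R$ acts on $H^*(B;M)$, and it makes no difference whether we let it act through $C_*$ or through $M$.

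\begin{lemma}
\label{lemma:ghost}
If $z\in R$ annihilates $H_*(U)$, then $z^{j+1}$ annihilates $H^j(B;M)$ for every $j\geq 0$ and every $G$-module $M$.
\end{lemma}
\begin{proof}
It suffices to show that, for all $j$, the map $z^j:C_*\to C_*$ is homotopic over $R$ to a chain map $f_j$ that vanishes in degrees less than $j$. Take $f_0=\Id$. Given $f_j$, we have $\partial f_j=f_j\partial=0$ on $C_j$. So $f_j(C_j)$ consists of cycles, and $zf_j(C_j)$ consists of boundaries. As $C_j$ is free, there is an $R$-linear map $h:C_j\to C_{j+1}$ with $\partial h=zf_j$ on $C_j$. Extend $h$ by zero to the other degrees and put $f_{j+1}=zf_j-\partial h-h\partial$.
\end{proof}

\begin{prop}
\label{prop:cup}
Suppose that $(g_i-1)^c$ annihilates $H_*(U)$ for each $i$, and that $q>mc$. Then $H^m(B;Q)\neq 0$ for some finite dimensional $G$-module $Q$.
\end{prop}
\begin{proof}
Put $N=mc$. Let $A_i$ be the space $\FF_p[t]/(t^{N+1})$, on which $g_i$ acts as multiplication by $1+t$ and the other generators act trivially. This is a $G$-module, because $(1+t)^q=1+t^q$ and $q>N$. Let $Q_i=tA_i$. Evaluation at $t=0$ gives an exact sequence of $G$-modules
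\begin{equation}
\label{eq:extension}
0\to Q_i\to A_i\stackrel{\rho}{\longrightarrow}\FF_p\to 0.
\end{equation}
Let $\epsilon_i\in H^1(B;Q_i)$ be the image of $1\in H^0(B;\FF_p)$ under the connecting morphism. Let $s_i\in H^0(B;A_i)$ be the image of $1$ under the morphism of $G$-modules $\sigma:\FF_p\to A_i$ given by $\sigma(1)=t^N$.

We claim that if $g_i$ acts trivially on a $G$-module $M$, and $\alpha\in H^j(B;M)$ with $j<m$, then
\begin{equation}
\label{eq:exchange}
\epsilon_i\smile\alpha=0\quad\Longrightarrow\quad s_i\smile\alpha=0.
\end{equation}
Indeed, $\epsilon_i\smile\alpha$ is the image of $\alpha$ under the connecting morphism of the sequence (\ref{eq:extension}) tensored with $M$. If it vanishes, then $\alpha=(\rho\otimes\Id)_*\beta$ for some $\beta\in H^j(B;A_i\otimes M)$. Now $\sigma\rho$ is multiplication by $t^N$, so $\sigma\rho\otimes\Id$ is the action of $(g_i-1)^N$ on $A_i\otimes M$. Hence
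$$s_i\smile\alpha=(\sigma\otimes\Id)_*\alpha=(\sigma\rho\otimes\Id)_*\beta=(g_i-1)^{mc}\beta,$$
which is zero by Lemma \ref{lemma:ghost} applied to $z=(g_i-1)^c$. This proves (\ref{eq:exchange}).

For $0\leq i\leq m$ consider the class of degree $i$
$$\omega_i=\epsilon_1\smile\dots\smile\epsilon_i\smile s_{i+1}\smile\dots\smile s_m.$$
The class $\omega_0$ is the constant function on $U$ with value $t^N\otimes\dots\otimes t^N$, so $\omega_0\neq 0$. For $i\geq 1$, let $\alpha$ be the class obtained by deleting the factor $\epsilon_i$ from $\omega_i$. It has degree $i-1<m$, and $g_i$ acts trivially on its coefficient module. Up to sign and the order of the tensor factors, $\omega_{i-1}=s_i\smile\alpha$ and $\omega_i=\epsilon_i\smile\alpha$. By (\ref{eq:exchange}), $\omega_{i-1}\neq 0$ implies $\omega_i\neq 0$. Therefore $\omega_m$ is a nonzero element of $H^m(B;Q_1\otimes\dots\otimes Q_m)$.
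\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:single}}
\label{s:main}

We quote two classical results. The first is due to Newman, see \cite[Chap. III, Theorem 9.5]{Bredon}.

\begin{theorem}
\label{thm:Newman}
If a nontrivial finite group acts effectively on a connected manifold, then its fixed point set is nowhere dense.
\end{theorem}

The second is the Smith--Floyd inequality. See \cite[Chap. III, Theorem 7.9]{Bredon} for groups of order $p$; the general case follows by induction on the order.

\begin{theorem}
\label{thm:Floyd}
If a finite $p$-group $H$ acts on a closed manifold $X$, then the (compact) fixed point set $X^H$ satisfies $\dim H_c^*(X^H)\leq\dim H^*(X)$.
\end{theorem}

\begin{lemma}
\label{lemma:free-locus}
Let $G$ act on a closed manifold $X$, let $b=\dim H^*(X)$, and let $U\subseteq X$ be the open set of points with trivial stabilizer. Then $(g-1)^{2^mb}$ annihilates $H_c^*(U)$ for every $g\in G$.
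\end{lemma}
\begin{proof}
Fix $g$, and note that $(g-1)^q=0$ in $\FF_p[G]$. For a $G$-invariant locally closed subset $Y\subseteq X$, let $\nu(Y)$ be the least $\nu\geq 0$ such that $(g-1)^{\nu}$ annihilates $H_c^*(Y)$. This function has the following properties.
\begin{enumerate}
\item[(a)] If $Z\subseteq Y$ is closed and invariant, then each of $\nu(Y)$, $\nu(Z)$, $\nu(Y\setminus Z)$ is at most the sum of the other two, by the long exact sequence of $H_c^*$.
\item[(b)] If $Y$ is a finite disjoint union of invariant subsets $Y_k$, each closed in $Y$, then $\nu(Y)=\max_k\nu(Y_k)$.
\item[(c)] $\nu(X^H)\leq b$ for every $H\leq G$, by Theorem \ref{thm:Floyd} and the nilpotence of $g-1$.
\end{enumerate}

Let $E\simeq(\ZZ/p)^m$ be the subgroup of elements of $G$ of order dividing $p$, and denote by $E_x$ the stabilizer of $x$ in $E$. For $H\leq E$ let $X_H=\{x\in X\mid E_x=H\}$. This set is locally closed, and it is $G$-invariant because $G$ is abelian. Every nontrivial subgroup of $G$ meets $E$ nontrivially, so $U=X_{\{1\}}$. Hence it suffices to prove that
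$$\nu(X_H)\leq 2^{m-s}b,\qquad\text{where $s=\rk H$.}$$
We use descending induction on $s$. The sets $F_j=\{x\in X^H\mid \rk E_x\geq j\}$ are closed and invariant, and they satisfy
$$X^H=F_s\supseteq F_{s+1}\supseteq\dots\supseteq F_{m+1}=\emptyset,\qquad X_H=X^H\setminus F_{s+1}.$$
The difference $F_j\setminus F_{j+1}$ is the disjoint union of its closed subsets $X_K=X^K\cap(F_j\setminus F_{j+1})$, where $H\leq K\leq E$ and $\rk K=j$. So for $j>s$, (b) and the induction hypothesis give $\nu(F_j\setminus F_{j+1})\leq 2^{m-j}b$. By (a) and (c),
$$\nu(X_H)\leq\nu(X^H)+\nu(F_{s+1})\leq b+\sum_{j=s+1}^m2^{m-j}b=2^{m-s}b.$$
This includes the initial case $s=m$, in which the sum is empty.
\end{proof}

\subsection{Proof of Theorem \ref{thm:single}}
Let $U$ be as in Lemma \ref{lemma:free-locus}. It is nonempty, because by Theorem \ref{thm:Newman} its complement is a finite union of nowhere dense sets. Orient $X$. The action preserves the induced $\FF_p$-orientation, since either $p=2$ or $|G|$ is odd. So Poincar\'e duality $H_c^j(U)\simeq H_{n-j}(U)$ is $G$-equivariant, and $B=U/G$ is an $\FF_p$-oriented $n$-manifold.

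By Lemma \ref{lemma:free-locus}, we may apply Proposition \ref{prop:cup} with $c=2^mb$. It gives a finite dimensional $G$-module $Q$ with $H^m(B;Q)\neq 0$. This space is dual to
$$H_m(B;Q^*)\simeq H_c^{n-m}(B;Q^*),$$
so $m\leq n$. If $m=n$ then $H_c^0(B;Q^*)\neq 0$, so $B$ has a compact component. The preimage of this component in $U$ is open and closed in $X$, so $U=X$ and the action is free. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We may assume that $X$ is orientable. Otherwise we replace it by its orientation double cover, which is closed and connected, and to which every effective action on $X$ lifts canonically and effectively. Since $H_*(X;\ZZ)$ is finitely generated, the number
$$C=(n+1)2^{n+1}\max_p\,\dim H^*(X;\FF_p)$$
is finite. Suppose that $(\ZZ/r)^{n+1}$ acts effectively on $X$. For each prime power $q$ dividing $r$ this group contains $(\ZZ/q)^{n+1}$, so $q\leq C$ by Theorem \ref{thm:single}. Hence $r$ divides $C!$, and consequently $\discsym(X)\leq n$. \qed

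\section{Proof of Theorem \ref{thm:hypertoral}}
\label{s:hypertoral}

Let $X$ be as in the theorem, let $\pi=\pi_1(X)$, and let $\phi:X\to T^n=\RR^n/\ZZ^n$ have nonzero degree. The image of $f=\phi_*:\pi\to\ZZ^n$ has finite index, as otherwise $\phi$ would factor through a noncompact connected cover of $T^n$. After lifting $\phi$ to a finite cover of $T^n$, which is again a torus, we may assume that $f$ is surjective. Put $d=|\deg\phi|$. Let $Y\to X$ be the connected cover with $\pi_1(Y)=\Ker f$, and let $t_1,\dots,t_n$ be the deck transformations corresponding to the standard basis $e_1,\dots,e_n$ of $\ZZ^n$.

\begin{lemma}
\label{lemma:roots}
For infinitely many $q$ there are homeomorphisms $w_1,\dots,w_n$ of $Y$ which commute with $t_1,\dots,t_n$ and satisfy $w_i^q=t_i^d$.
\end{lemma}
\begin{proof}
The group $G=(\ZZ/q)^n$ acts effectively on $X$ for infinitely many prime powers $q$. The orders of all finite order automorphisms of $H^1(X;\QQ)$ divide a fixed integer $D$, because their eigenvalues are roots of unity of bounded degree. Replacing $G$ by its subgroup of $D$-th powers, and $q$ by $q/\gcd(q,D)$, we may assume that $G$ acts trivially on $H^1(X;\QQ)$. Then $G$ preserves the orientation, because $H^n(X;\QQ)$ is spanned by a product of classes of degree one. For big $q$ the action is free, by Theorem \ref{thm:single}.

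Let $\pi'=\pi_1(X/G)$, so that $\pi'/\pi\simeq G$. By the transfer, $H^1(X/G;\QQ)\to H^1(X;\QQ)$ is an isomorphism, so $f$ extends to a morphism $f':\pi'\to\QQ^n$. Its image $L$ satisfies $\ZZ^n\leq L\leq q^{-1}\ZZ^n$. Choose $\psi:X/G\to\RR^n/L$ inducing $f'$. The compositions $X\to X/G\to\RR^n/L$ and $X\to T^n\to\RR^n/L$ agree on $\pi$, so they are homotopic. Comparing degrees gives $q^n|\deg\psi|=d\,[L:\ZZ^n]$. Hence $[q^{-1}\ZZ^n:L]$ divides $d$, and so $de_i/q\in L$.

The morphism $\pi'\to L\times G$ has kernel $\Ker f$. So its image, which is abelian, is the deck group of $Y\to X/G$, and in it $t_i=(e_i,1)$. Take for $w_i$ any element of this group with first coordinate $de_i/q$.
\end{proof}

\begin{lemma}
\label{lemma:determinant}
Let $\ell$ be a prime and let $M$ be a finitely generated module over $S=\FF_{\ell}[t_1^{\pm1},\dots,t_n^{\pm1}]$. Suppose that, for infinitely many $q$, each $t_i^d$ acts on $M$ as the $q$-th power of an $S$-linear map. Then $M$ is finite.
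\end{lemma}
\begin{proof}
The module $M$ has a finite filtration with quotients $S/\plie$, where the primes $\plie$ lie in the support of $M$. So it suffices to show that, for any such $\plie$, each $t_i$ is algebraic over $\FF_{\ell}$ in the fraction field $K$ of $S/\plie$. The $K$-vector space $M\otimes_SK$ has finite dimension $v$, and $v>0$ by Nakayama's lemma. Taking determinants, $t_i^{dv}$ is a $q$-th power in $K$. Suppose that $t_i$ is transcendental. Then $K$ is a finite extension, say of degree $a$, of a rational function field $K_0$ having $t_i$ among its variables. Taking norms, $t_i^{dva}$ is a $q$-th power in $K_0$, so $q$ divides $dva$. This cannot hold for infinitely many $q$.
\end{proof}

We now prove the theorem. The manifold $X$ is a retract of a finite simplicial complex \cite[Corollaries A.8 and A.9]{Hatcher}. Pulling $Y$ back to this complex exhibits $H_*(Y;\ZZ)$ as a direct summand of the homology of a finitely generated complex over the Noetherian ring $\ZZ[\ZZ^n]$. Hence $H_*(Y;\ZZ)$ is finitely generated over $\ZZ[\ZZ^n]$, and in the same way so is $H_*(Y;\FF_{\ell})$ for any prime $\ell$.

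By the two lemmas $H_*(Y;\FF_{\ell})$ is finite, so some subgroup $\Lambda\leq\ZZ^n$ of finite index acts trivially on it. Let $j$ be the largest integer with $H_j(Y;\FF_{\ell})\neq 0$. In the spectral sequence of the covering $Y\to Y/\Lambda$, the corner term $H_n(\Lambda;H_j(Y;\FF_{\ell}))\simeq H_j(Y;\FF_{\ell})$ survives, so $H_{n+j}(Y/\Lambda;\FF_{\ell})\neq 0$. As $Y/\Lambda$ is an $n$-manifold, $j=0$.

Thus, for $k>0$, the module $P=H_k(Y;\ZZ)$ satisfies $P=\ell P$ for all primes $\ell$. If $P$ were nonzero it would have a simple quotient, that is, a quotient isomorphic to the residue field of a maximal ideal of $\ZZ[\ZZ^n]$. Such a field is finite by the Nullstellensatz, so it is annihilated by some prime $\ell$, a contradiction. Hence $Y$ is acyclic.

In particular $\Ker f$ is perfect. Since $\pi/\Ker f$ is abelian, $\Ker f=[\pi,\pi]$, so $Y$ is the universal abelian cover of $X$. Finally, $Y$ is the homotopy fiber of $\phi$, so $\phi^*:H^*(T^n;\ZZ)\to H^*(X;\ZZ)$ is an isomorphism of rings. \qed

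\end{document}
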